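# A Leonard theorem in every rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leonard's theorem gives closed formulas for the parameters of a $P$- and $Q$-polynomial association scheme. We prove an analogue in any number of variables, for recurrences of bounded range on sufficiently large domains. The eigenvalues are the invariants of a Weyl group evaluated on a ($q$-)lattice. The intersection numbers are rational functions on that lattice, and the leading ones are products of ($q$-)linear factors. The number of parameters is bounded independently of the size of the domain. We also prove a Bannai–Ito type bound for $Q$-polynomial $m$-distance-regular graphs of given valency.

## 1. Introduction

Leonard's theorem [15, 2, 18] determines the parameters of a $P$- and $Q$-polynomial association scheme. In the generic case the dual eigenvalues and the intersection numbers $b_a$ are
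$$\theta^*_a=A+Bq^a+B'q^{-a},\qquad b_a=h\,\frac{\prod_{l=1}^4(1-\gamma_lq^a)}{(1-sq^{2a+1})(1-sq^{2a+2})}.$$
Multivariate $P$- and $Q$-polynomial schemes [5, 3] and $m$-distance-regular graphs [6] were introduced to carry this theory to higher rank.

**Previous results.** Iliev and Terwilliger [12] posed the problem of classifying Leonard pairs of higher rank. Crampé and Zaimi [9] construct factorized pairs of rank two, and note that "an analog of Leonard's theorem for multivariate polynomials is not known". The problem is raised again in [8]. Many families have been constructed and computed [10, 11, 14, 16]. Iliev and Xu [13] classified second-order difference operators with orthogonal polynomial eigenfunctions, with the uniform grid assumed in advance. To my knowledge, no result for $m\ge2$ derives the form of the grid or of the coefficients from the two polynomial properties.

### Definitions

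Let $e_1,\dots,e_m$ be the standard basis of $\mathbb Z^m$, fix $r\ge1$, and put $S=\{-r,\dots,r\}^m$. A *domain* is a finite subset of $\mathbb N^m$ that is closed under decreasing coordinates. Monomial orders are extended to $\mathbb Z^m$ by translation.

Matrices $p_1,\dots,p_m$ indexed by a domain $D$ are *polynomial of range $r$* if, for some monomial order $\le$:

- **(L1)** $p_i(a,b)\ne0$ if and only if $p_i(b,a)\neq0$;
- **(L2)** $p_i(a,b)\ne0$ implies $b-a\in S$ and $b-a\le e_i$;
- **(L3)** $p_i(a,a+e_i)\neq0$ whenever $a,a+e_i\in D$.

A *Leonard system of rank $m$ and range $r$* consists of operators $A_1,\dots,A_m,A_1^*,\dots,A_m^*$ on a complex vector space, with two bases $(\delta_a)_{a\in D}$ and $(\varphi_\alpha)_{\alpha\in D^*}$ indexed by domains, such that:

- $A_i^*\delta_a=\theta_i^*(a)\delta_a$ and $A_i\varphi_\alpha=\theta_i(\alpha)\varphi_\alpha$, where $\theta^*:D\to\mathbb C^m$ and $\theta:D^*\to\mathbb C^m$ are injective;
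- the matrices $p_i$ of the $A_i$ in the basis $(\delta_a)$ are polynomial of range $r$, and so are the matrices $p_i^*$ of the $A_i^*$ in the basis $(\varphi_\alpha)$.

The two orders and the two domains may differ. We scale the bases so that $\sum\delta_a$ is proportional to $\varphi_0$ and $\sum\varphi_\alpha$ is proportional to $\delta_0$; Section 2 shows that this is possible. For $m=1$ these are exactly the Leonard pairs of [18] over $\mathbb C$.

Every symmetric $m$-variate $P$- and $Q$-polynomial scheme gives a Leonard system on its Bose–Mesner algebra. The bases are the adjacency matrices and the primitive idempotents. The operators are ordinary and entrywise multiplication by the generators. Then $p_i(a,b)$ is the intersection number $p^a_{e_i,b}$, the $p_i^*$ are Krein parameters, and the order conditions are [3, Propositions 2.15 and 2.16].

The range measures the length of the recurrences. For example, $\preceq_{(\alpha,\beta)}$-compatibility in the sense of [6, §5] forces $-e_i\preceq b-a\preceq e_i$, which bounds the range in terms of $\alpha$ and $\beta$.

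### Main theorem

Given $q_1,\dots,q_m\in\mathbb C^\times$, put
$$z_j(a)=\begin{cases}q_j^{a_j}&\text{if }q_j\neq1\quad(\textit{multiplicative}),\\ a_j&\text{if }q_j=1\quad(\textit{additive}).\end{cases}$$
Then $z$ is a homomorphism from $\mathbb Z^m$ to a product $H$ of $m$ groups $\mathbb C^\times$ or $\mathbb C$.

**Theorem 1.** *For all $m,r$ there is a constant $C$ with the following property. Take a Leonard system of rank $m$ and range $r$ whose domains both contain $\{0,\dots,C\}^m$. Then there are $n\geq 1$ and $q_1,\dots,q_m\in\mathbb C^\times$ such that (a)–(d) hold on each residue class of $\mathbb Z^m$ modulo $n$, and (e) holds.*

**(a) Eigenvalues.** *We have $\theta^*(a)=\Theta(z(a))$, where $\Theta:H\to\mathbb C^m$ is a Laurent polynomial in the multiplicative variables and a polynomial in the additive ones. We use this formula to extend $\theta^*$ to $\mathbb Z^m$.*

**(b) Weyl group.** *The map $\Theta$ factors through $H/F$ for a finite subgroup $F$. Its fibres on $H/F$ are exactly the orbits of a finite group $W$ of affine automorphisms. There is a faithful representation $w\mapsto\hat w\in GL_m(\mathbb Q)$ such that the linear part of $w$ sends $z(v)$ to $z(\hat wv)$, for all $v$ in a subgroup of finite index. Its image is generated by reflections, so $W$ is a Weyl group, possibly reducible or trivial. If the representation is irreducible, then either all $q_j$ equal $1$, or none does and any two are multiplicatively dependent.*

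**(c) Intersection numbers.** *There are rational functions $P_{i,v}$ on $H$, for $v\in S$, such that for all $a,b\in D$ with $a$ in the class and $b-a\in S$,*
$$p_i(a,b)=\Big(\sum_{v\in S:\ \theta^*(a+v)=\theta^*(b)}P_{i,v}\Big)(z(a)).$$
*The sum is regular at $z(a)$. It has only the term $v=b-a$ when $a+S\subseteq D$.*

**(d) Product formula.** *Each of $P_{i,e_i}$ and $P_{i,-e_i}$ has the form*
$$c\;z(a)^\mu\prod_l\big(1-\gamma_lQ_l^{\lambda_l\cdot a}\big)^{\pm1}\prod_l\big(\gamma_l'+\lambda_l'\cdot a\big)^{\pm1}.$$
*Here $\lambda_l,\lambda_l'\in\mathbb Z^m$, and $z^\mu$ is a monomial in the multiplicative variables. The denominator of every $P_{i,v}$ is a product of factors of the same two kinds.*

**(e) Duality.** *The same statements hold for $\theta$ and the $p_i^*$, with numbers $q_j^*$. The two sides have equally many additive variables, and each $q_j^*$ has a positive power that is a monomial in $q_1^{\pm1},\dots,q_m^{\pm1}$.*

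*All the discrete data are bounded by $C$: the period $n$, the group orders and the index, the degrees and exponents, the vectors $\lambda_l,\lambda_l'$, and the number of factors.*

For a scheme, the valencies satisfy $k_{a+e_i}/k_a=p_i(a,a+e_i)/p_i(a+e_i,a)$. By (d) they form a ($q$-)hypergeometric weight, with boundary corrections given by (c). The columns of the second eigenmatrix are therefore orthogonal polynomials for a hypergeometric weight on a Weyl-invariant grid, and dually.

The period $n$ is needed already in rank one, for the Bannai–Ito polynomials. The sum in (c) is needed for the polygons. Among the known families, the multivariate Krawtchouk grid [16] has $W=1$, Tratnik's Racah grid [11] has $W$ of type $A_1^m$, and the Koornwinder $q$-Racah grid [10] has $W$ of type $B_m$.

Theorem 1 gives the form that the parameters must take. Unlike the rank-one theorem, it does not list which constants and which vectors $\lambda_l$ occur. The proof gives no explicit value of $C$.

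### Bounded valency

Question 3 of [6] asks whether there are finitely many $m$-distance-regular graphs with given colour valencies. The answer is no, even when all of them exceed two (Section 8). In the $Q$-polynomial case we prove the following substitute for the Bannai–Ito theorem [4]. It needs no assumption on the range or the domains.

**Theorem 2.** *Let an $m$-distance-regular graph of valency at most $k$ have an $m^*$-variate $Q$-polynomial scheme, with both monomial orders refining total degree. Then all valencies $k_a$ of the scheme are bounded in terms of $k$, $m$ and $m^*$.*

### Tools

We use the following standard facts over an algebraically closed field of characteristic zero. For (F1)–(F3) see [7].

- **(F1)** A closed submonoid of a linear algebraic group is a subgroup.
- **(F2)** A commutative linear algebraic group is the product of a diagonalizable group and a vector group. Homomorphisms respect this decomposition.
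- **(F3)** Orbits of a unipotent group on an affine variety are closed.
- **(F4)** The Galois group of a finite Galois extension of the function field of $\mathbb A^m$ is generated by the inertia groups of the prime divisors of the normalization of $\mathbb A^m$ in that extension. This follows from Zariski–Nagata purity and the simple connectedness of $\mathbb A^m$.

Lemma 3 combines Kronecker's Hankel rank argument with Fatou's lemma on recurrent sequences. It plays the role of Terwilliger's tridiagonal relations. In rank one, the grid was derived from a degree-preserving operator in [19]. Section 7 adapts the proof of the Ore–Sato theorem (see [1]).

## 2. Triangularity and passage to a limit

Write $u=\theta^*$. Finitely many strict inequalities in a monomial order can be realized by a positive weight vector [17, Ch. 1]. So we can choose $\mathbb Q$-linearly independent $\sigma_1,\dots,\sigma_m>0$ such that $\sigma\cdot v<\sigma_j$ whenever $v\in S$ precedes $e_j$ in the order belonging to $D^*$. Call $\sigma\cdot\alpha$ the *weight* of the monomial with exponent $\alpha$. Different monomials have different weights.

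By (L1)–(L3) and induction, $(A^*)^\alpha\varphi_0$ is a combination of the $\varphi_\beta$ with $\sigma\cdot\beta\le\sigma\cdot\alpha$. If $\alpha\in D^*$, then $\varphi_\alpha$ occurs in it. Hence $\varphi_0$ is cyclic for the $A^*_j$, and all its coordinates in the basis $(\delta_a)$ are nonzero. This and the dual statement justify our scaling.

We may thus identify the space with the functions on $D$, so that $\varphi_0$ is constant, $A_j^*$ is multiplication by $u_j$, and $(A_if)(a)=\sum_bp_i(a,b)f(b)$. The preceding paragraph gives:

- **(T1)** The monomials $u^\alpha$ with $\alpha\in D^*$ form a basis. Every monomial in $u$ is a combination of basis monomials of no greater weight.
- **(T2)** $A_i$ does not increase weight. For $\alpha\in D^*$, $A_iu^\alpha=\theta_i(\alpha)u^\alpha+{}$terms of smaller weight.

Suppose Theorem 1 fails for some $m,r$, and choose a counterexample for each $C=1,2,\dots$. After passing to a subsequence, the same $\sigma$ works for all of them, and likewise on the dual side.

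Take an ultraproduct along a nonprincipal ultrafilter. The scalars become an algebraically closed field $\mathbb K$ of characteristic zero. The domains become sets $\mathbf D,\mathbf D^*$ that contain $\mathbb N^m$. We shall establish (a)–(e) over $\mathbb K$, on all of $\mathbf D$ and $\mathbf D^*$, using finitely many elements of $\mathbb K$ and finitely many ordinary integers. By Łoś's theorem, formulas with those same integers then hold for almost all members of the sequence. This contradiction proves the theorem.

An *exponential polynomial* is a finite sum of functions $a\mapsto f(a)\prod_j\rho_j^{a_j}$, with $f$ a polynomial over $\mathbb K$ and $\rho_j\in\mathbb K^\times$. It is defined at nonstandard $a$ as well. An identity between exponential polynomials that holds on a translate of $\mathbb N^m$ holds coefficientwise, and hence at all standard and nonstandard points.

Put $R=\mathbb K[X_1,\dots,X_m]$ and let $K$ be its fraction field. By (T1), no nonzero $f\in R$ vanishes on $u(\mathbf D)$. By (T2) there are linear maps $L_i:R\to R$, not increasing weight, with
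$$(L_if)(u(a))=\sum_bp_i(a,b)f(u(b))\qquad(a\in\mathbf D).\tag{1}$$
We put $p_i(a,b)=0$ for $b\notin\mathbf D$. The formula $|f|=\exp(\text{largest weight in }f)$ extends to a non-archimedean absolute value on $K$, with residue field $\mathbb K$.

## 3. The eigenvalues are exponential polynomials

Call $a,b\in\mathbf D$ *adjacent* if some $p_i(a,b)$ is nonzero. This relation is symmetric.

**Lemma 3.** *For each $j$ there is a polynomial $\chi_j(X;t)\in R[t]$, monic of some degree $d$ in $t$, such that:*

1. *the coefficient of $t^{d-l}$ has weight at most $l\sigma_j$;*
2. *$\chi_j(u(a);u_j(b))=0$ for all adjacent $a,b$.*

*Proof.* It suffices to treat one $L=L_i$ and then multiply the polynomials obtained for $i=1,\dots,m$.

By (1), any matrix $(L(f_\mu g_\nu))$ has rank at most $|S|$ at every point $u(a)$. Its larger minors therefore vanish in $R$. So there is a monic $\chi=\sum c_lt^l\in K[t]$ with
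$$\sum_lc_l\,L(X_j^lg)=0\qquad\text{for all }g\in R.\tag{2}$$
Choose it of least degree $d$.

Let $\lambda\in\overline K$ be a root, and write $\chi=(t-\lambda)\sum c'_lt^l$. Linear independence persists under field extension, so by minimality there is $g\in R$ for which the sequence
$$s_N=\sum_lc'_l\,L(X_j^{l+N}g)$$
has $s_0\neq0$. By (2), $s_N=\lambda^Ns_0$.

Take any non-archimedean absolute value $\|\cdot\|$ on $K$, extended to $\overline K$. Suppose $\|L(X_j^Ng)\|=O(\rho^N)$ for every $g$. Then every root satisfies $\|\lambda\|\le\rho$, so $\|c_{d-l}\|\le\rho^l$.

For the absolute value of an irreducible polynomial we can take $\rho=1$. Hence all $c_l$ lie in $R$. For $|\cdot|$ we can take $\rho=e^{\sigma_j}$, which gives the weight bound.

Finally, evaluating (2) at $u(a)$ gives
$$\sum_bp_i(a,b)\,\chi(u(a);u_j(b))\,g(u(b))=0\qquad\text{for all }g\in R.$$
The finitely many points $u(b)$ involved are distinct, so each term vanishes. ∎

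**Lemma 4.** *The functions $\theta_i$ on $\mathbf D^*$ and $u_i$ on $\mathbf D$ are exponential polynomials.*

*Proof.* Let $\sum F_{\beta\gamma}X^\beta Y^\gamma$ be either $\chi_j(X;Y_j)$ or $\chi_j(Y;X_j)$. Both vanish at $(u(a),u(b))$ for adjacent $a,b$. Hence, for every exponent $\alpha$,
$$\sum F_{\beta\gamma}\,u^\beta A_i(u^{\alpha+\gamma})=0.$$
Every term has $\sigma\cdot(\beta+\gamma)\le d\sigma_j$, with equality only when $\beta+\gamma=de_j$.

Suppose $\alpha+de_j\in\mathbf D^*$, and take the coefficient of the basis monomial $u^{\alpha+de_j}$ using (T1) and (T2). Let $\eta_l$ be the coefficient of $X_j^{d-l}t^l$ in $\chi_j$, so that $\eta_d=1$. The two choices of $F$ give
$$\sum_l\eta_l\,\theta(\alpha+le_j)=0,\qquad\sum_l\eta_l\,\theta(\alpha+(d-l)e_j)=0.$$

The characteristic polynomial of the second recurrence has constant term $1$. So on $\mathbb N^m$, in each coordinate direction, $\theta$ satisfies a constant-coefficient recurrence with nonzero roots. It therefore agrees on $\mathbb N^m$ with an exponential polynomial $\tilde\theta$.

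The first recurrence is monic. It holds for $\tilde\theta$ everywhere and for $\theta$ throughout $\mathbf D^*$, and the two functions agree on the finite box of initial values. Induction in the finite systems gives $\theta=\tilde\theta$ on $\mathbf D^*$. The statement for $u$ is the dual one. ∎

## 4. An algebraic group: parts (a) and (c)

Regard $u$ as a function on $\mathbb Z^m$. The translates of $u_1,\dots,u_m$ span a finite-dimensional space $\mathcal E$. Let $G$ be the Zariski closure in $GL(\mathcal E)$ of the group of translations. It is commutative, and we write it additively. Since $u$ is injective on $\mathbb N^m$, the group $\mathbb Z^m$ embeds in $G$.

Define a morphism $\pi:G\to\mathbb A^m$ by $\pi(g)=(gu)(0)$. Then $\pi(a)=u(a)$ and $\pi(g+v)=(gu)(v)$ for $a,v\in\mathbb Z^m$. We record four properties.

**(G1)** Every translate of $\mathbb N^m$ is dense in $G$, by (F1).

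**(G2)** Finitely many of the values $\pi(g+v)$, $v\in\mathbb Z^m$, determine $gu$, and hence determine $g$. If $g$ is the generic point of any component of $G$, all these values are pairwise distinct. This follows from (G1) and the injectivity of $u$ on $\mathbb N^m$.

**(G3)** By (L3), Lemma 3 and density,
$$\chi_j\big(\pi(g);\pi_j(g\pm e_i)\big)=0\qquad(g\in G).\tag{3}$$
So every function $\pi_j(g+v)$ is integral over $\mathbb K[\pi(g)]$. By (G2), $\pi$ has finite fibres.

**(G4)** A polynomial vanishing on $\pi(G)$ vanishes on $u(\mathbf D)$ by Lemma 4, so it is zero. Thus $\dim G=m$. The function field of each component of $G$ is a finite extension of $K$ through $\pi$.

**Lemma 5.** *There are rational functions $P_{i,v}$ on $G$, for $v\in S$, with the following properties.*

1. *$P_{i,v}(a)=p_i(a,a+v)$ for all $a\in\mathbb N^m$ outside a nowhere dense closed subset of $G$.*
2. *For $f\in R$,*
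$$(L_if)(\pi(g))=\sum_{v\in S}P_{i,v}(g)\,f(\pi(g+v)).\tag{4}$$
3. *Let $g_0\in G$ and let $S_0\subseteq S$ be a fibre of $v\mapsto\pi(g_0+v)$. Then $\sum_{v\in S_0}P_{i,v}$ is regular at $g_0$. If $a\in\mathbf D$ satisfies $\pi(g_0+v)=u(a+v)$ for all $v\in S$, then the value at $g_0$ is $\sum_{v\in S_0}p_i(a,a+v)$.*

*Proof.* Extend $f\mapsto(L_if)\circ\pi$ linearly to polynomials $f$ whose coefficients are rational functions on $G$, and call the extension $\mathcal L_i$. By (G2) there is such a polynomial $f_v$ equal to $1$ at $\pi(g+v)$ and to $0$ at $\pi(g+v')$ for the other $v'\in S$. Put $P_{i,v}=\mathcal L_if_v$.

At every $a\in\mathbb N^m$ where the coefficients of $f_v$ are regular, (1) gives statement 1. Statement 2 follows by density.

For statement 3, take $v\in S_0$ and $v'\in S\setminus S_0$, and choose $j=j(v,v')$ with $\pi_j(g_0+v)\ne\pi_j(g_0+v')$. Put
$$f=1-\prod_{v\in S_0}\Big(1-\prod_{v'\in S\setminus S_0}\frac{X_j-\pi_j(g+v')}{\pi_j(g+v)-\pi_j(g+v')}\Big).$$
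Its coefficients are regular at $g_0$. Its value at $\pi(g+v)$ is $1$ for $v\in S_0$ and $0$ for the other $v\in S$. By (4), $\sum_{v\in S_0}P_{i,v}=\mathcal L_if$, which is regular at $g_0$. Formula (1) gives its value. ∎

By statement 1 and (G1), $P_{i,v}=0$ unless $v\le e_i$. Also, neither $P_{i,e_i}$ nor $P_{i,-e_i}$ vanishes identically on any component.

The walls of $\mathbb N^m$ now force the variables to separate.

**Lemma 6.** *The closure of $\mathbb Ze_j$ in $G$ has dimension one. A subgroup of $\mathbb Z^m$ of rank $\ell$ has closure of dimension at least $\ell$.*

*Proof.* The closure $N_i$ of the wall $\{a\in\mathbb N^m:a_i=0\}$ is a subgroup by (F1). Suppose it has dimension $m$. Then it is a union of components of $G$. Since $p_i(a,a-e_i)=0$ on the wall, Lemma 5(1) makes $P_{i,-e_i}$ vanish on these components, a contradiction.

So $G/N_i$ has positive dimension. By (F2) there is a homomorphism $\zeta_i$ from $G$ onto $\mathbb K^\times$ or $\mathbb K$ that kills $e_j$ for all $j\neq i$. By density, $\zeta_i(e_i)$ has infinite order.

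Hence $(\zeta_1,\dots,\zeta_m)$ has dense image. It is therefore surjective, and it has finite kernel because $\dim G=m$. This proves the first statement.

A subgroup of rank $\ell$ projects onto a finite-index subgroup of some coordinate lattice $\mathbb Z^\ell$. Its image under the corresponding $\ell$ maps $\zeta_i$ is dense. This proves the second statement. ∎

Choose $n$ such that the closure $H_j$ of $n\mathbb Ze_j$ is connected for every $j$.

- If $H_j\cong\mathbb K^\times$, write the image of $ne_j$ as $q_j^n$. Then $q_j$ has infinite order.
- If $H_j\cong\mathbb K$, scale so that the image of $ne_j$ is $n$, and put $q_j=1$.

Addition gives an isogeny $\iota$ from $H=\prod H_j$ onto the identity component $G^\circ$, with $\iota(z(v))=v$ for $v\in n\mathbb Z^m$. For the residue class of $a_0$, consider the morphism
$$H\longrightarrow a_0+G^\circ,\qquad h\longmapsto a_0+\iota(h)-\iota(z(a_0)).\tag{5}$$
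It sends $z(a)$ to $a$ for every $a\in a_0+n\mathbb Z^m$.

Let $\Theta$ be the pullback of $\pi$ along (5), and pull back the $P_{i,v}$ in the same way. If $g_0$ is the image of $z(a)$, then $\pi(g_0+v)=u(a+v)$ for $v\in S$. On the residue class these are identities of exponential polynomials, so they also hold for nonstandard $a$.

Taking $v=0$ proves **(a)**. Lemma 5(3), with the injectivity of $u$ on $\mathbf D$, proves **(c)**.

## 5. The symmetry group

Let $Y=\{(g,g')\in G\times G:\pi(g)=\pi(g')\}$.

**Lemma 7.** *Every irreducible component of $Y$ is the graph of an affine isomorphism $w$ between two components of $G$. Its linear part $\hat w\in\operatorname{Aut}(G^\circ)$ maps a finite-index subgroup of $\mathbb Z^m$ into $\mathbb Z^m$, and so also acts on $\mathbb Q^m$. Moreover:*

1. *if $\hat w$ is trivial on $\mathbb Q^m$, then $w$ is the identity map of a component;*
2. *if $\hat w$ fixes a subgroup of $G^\circ$ of dimension $m-1$ pointwise, then $\hat w-1$ has rank at most one on $\mathbb Q^m$.*

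*Proof.* The set $Y$ is cut out by $m$ equations in a smooth variety of dimension $2m$, and $\pi$ has finite fibres. So each component $Y_0$ has dimension $m$. If $(g,g')$ is its generic point, then $g$ and $g'$ are generic in their components of $G$.

By (4), for all $i$ and $f$,
$$\sum_vP_{i,v}(g)f(\pi(g+v))=\sum_vP_{i,v}(g')f(\pi(g'+v)).$$
The points on each side are distinct by (G2). Thus for $v=\pm e_i$ there is $v'$ with $\pi(g+v)=\pi(g'+v')$ and $P_{i,v'}(g')\neq0$. The point $(g+v,g'+v')$ lies in $Y$ and has transcendence degree $m$, so it is again the generic point of a component.

Iterating, we obtain a map $\phi:\mathbb Z^m\to\mathbb Z^m$ with
$$\pi(g+v)=\pi(g'+\phi(v)),\qquad\phi(v+e_i)-\phi(v)\le e_i.\tag{6}$$
It is well defined by (G2), and it is bijective by the symmetry between $g$ and $g'$. The first identity in (6) holds at all points of $Y_0$.

Each translate $Y_0+(v,\phi(v))$ is one of the finitely many components of $Y$. So the graph of $\phi$ lies in finitely many cosets of the stabilizer $\Sigma$ of $Y_0$ in $\mathbb Z^m\times\mathbb Z^m$. The first projection of $\Sigma$ therefore has finite index, and the closure of $\Sigma$ has dimension at least $m$. This closure stabilizes $Y_0$. Hence $Y_0$ is a coset of its identity component $M$.

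If $(0,h)\in M$, then (6) gives $\pi(g'+h+v')=\pi(g'+v')$ for all $v'$, so $h=0$ by (G2). Similarly $(h,0)\in M$ implies $h=0$. As $\dim M=m$ and the characteristic is zero, $M$ is the graph of an automorphism $\hat w$ of $G^\circ$. Thus $Y_0$ is the graph of an affine map $w$.

The first projection $\Lambda$ of $\Sigma\cap M$ has finite index in $\mathbb Z^m$. By (6) and (G2), $\hat w=\phi$ on $\Lambda$.

For statement 1, given $v$, choose $v_1,v_2\in\Lambda$ with $v-v_1,\,v_2-v\in\mathbb N^m$. Summing the inequalities in (6) gives
$$\phi(v)-v_1\le v-v_1,\qquad v_2-\phi(v)\le v_2-v.$$
So $\phi(v)=v$ for all $v$, and $g=g'$ by (G2).

For statement 2, $(\hat w-1)\Lambda$ lies in a subgroup of dimension at most one. Apply Lemma 6. ∎

Fix a component $G_c$ of $G$. The maps $w:G_c\to G_c$ of Lemma 7 form a finite group $W$, whose orbits are the fibres of $\pi$ on $G_c$. Hence $\mathbb K(G_c)/K$ is Galois with group $W$. By Lemma 7(1), $W$ acts faithfully on $\mathbb Q^m$. The map (5) identifies $G_c$ with $H/F$, where $F=\ker\iota$.

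Call two indices equivalent if both are additive, or if both are multiplicative and their $q$'s are multiplicatively dependent. Let $v\in n\mathbb Z^m$ be the image under $\hat w$ of a nonzero multiple of $e_j$. The closure of $\mathbb Zv$ is one-dimensional and isogenous to $H_j$. It is also isogenous, by projection, to $H_i$ whenever $v_i\ne0$, and these isogenies match multiples of the generators. So each such $i$ is equivalent to $j$.

Each equivalence class therefore spans a $W$-invariant subspace of $\mathbb Q^m$. This proves all of **(b)** except generation by reflections.

## 6. The group is a Weyl group

Write $G^\circ=T\times U$, where $T$ is a torus of dimension $s$ and $U$ is a vector group. Thus $s$ is the number of multiplicative variables. Let $s^*$ be the corresponding number for the dual system, to which Sections 3–5 apply equally.

Choose a base point to identify $G_c$ with $T\times U$. Let $B\subseteq\mathbb K[G_c]$ be the integral closure of $R$ in $\mathbb K(G_c)$. For $h\in G^\circ$, the function $\pi_j(g+h)$ is a linear combination of the functions $\pi_l(g+v)$ with $v\in\mathbb Z^m$. So it lies in $B$ by (G3), and $B$ is stable under $G^\circ$.

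**Lemma 8.** *Part (e) holds, and $\mathbb K[U]\subseteq B$.*

*Proof.* **Step 1: translations permute the absolute values.** Consider the finite set of all extensions of $|\cdot|$ to the function fields of the components of $G$. They all have residue field $\mathbb K$.

Take one of them, and let $v=\pm e_i$. By (3) and Lemma 3, $|\pi_j(g+v)|\le e^{\sigma_j}$ for all $j$. Suppose the inequality is strict for some $j$. The only monomial of weight $l\sigma_j$ is $X_j^l$. So in the equation
$$\chi_j(\pi(g+v);\pi_j(g))=0,$$
the term $\pi_j(g)^d$ is strictly larger than all the others. This is impossible.

Thus $|\pi_j(g+v)|=e^{\sigma_j}$ for all $j$. Since the $\sigma_j$ are independent, $|f(\pi(g+v))|=|f|$ for all $f\in R$. Hence $\mathbb Z^m$ permutes our finite set of absolute values.

Fix one of them on $\mathbb K(G_c)$, and a finite-index subgroup $\Lambda\subseteq n\mathbb Z^m$ preserving it. The group $\Lambda$ is dense in $G^\circ$. For $v\in\Lambda$ and $f\ne0$, the residue of $f(g+v)/f(g)$ depends only on $v$ and $|f|$. Indeed, two functions of the same size are proportional up to smaller terms.

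**Step 2: leading characters.** On $G_c$, write $\pi_j=\sum_\mu\pi_{j,\mu}$, where $\mu$ runs over the characters of $T$ and $\pi_{j,\mu}\in\mu\,\mathbb K[U]$. This is the decomposition into generalized eigenvectors of $\Lambda$. So each $\pi_{j,\mu}$ is a linear combination of $\Lambda$-translates of $\pi_j$. In particular it lies in $B$ and has size at most $|\pi_j|$.

Choose $\mu_j$ with $|\pi_{j,\mu_j}|=|\pi_j|$. For $v\in\Lambda$, the residue of $\pi_j(g+v)/\pi_j(g)$ is then the generalized eigenvalue $\mu_j(v)$.

**Step 3: comparison with the dual side.** Fix $\kappa\in\mathbb Z^m$ and put $\mu^\kappa=\prod\mu_j^{\kappa_j}$. For $v\in\mathbb Z^m$, let $\omega(v)\in\mathbb K^\times$ be the residue of $\pi(g+v)^\kappa/\pi(g)^\kappa$. By Steps 1 and 2,
$$\omega(v+v')=\mu^\kappa(v')\,\omega(v)\qquad(v'\in\Lambda).$$
So $\Omega=\omega(\mathbb Z^m)$ is a finite union of cosets of the group $\mu^\kappa(\Lambda)$.

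Fix any $v'\in\mathbb Z^m$ and put $g_1=g+v'$. By (4),
$$\frac{(L_iX^\alpha)(\pi(g_1))}{\pi(g_1)^\alpha}=\sum_{v\in S}P_{i,v}(g_1)\,\frac{\pi(g_1+v)^\alpha}{\pi(g_1)^\alpha}.$$
By (T2), the left side has size at most one and residue $\theta_i(\alpha)$. Let $\tau$ be the shift $\alpha\mapsto\alpha+\kappa$. The right side is annihilated by
$$\prod_{v\in S}\big(\tau-\pi(g_1+v)^\kappa/\pi(g_1)^\kappa\big).$$
Taking residues shows that $\prod_{v\in S}\big(\tau-\omega(v+v')/\omega(v')\big)$ annihilates $\theta$ on a translate of $\mathbb N^m$, and hence everywhere.

This holds for every $v'$. So each eigenvalue $\rho$ of $\tau$ on the span of the translates of the $\theta_i$ satisfies $\rho\Omega\subseteq\Omega$. Consequently
$$\text{a positive power of }\rho\text{ lies in }\mu^\kappa(\Lambda).\tag{7}$$

**Step 4: conclusions.** Take $\kappa=e_j$, with $j$ multiplicative on the dual side. A positive power of $q_j^*$ is a monomial in the eigenvalues $\rho^{\pm1}$. The elements of $\mu^\kappa(\Lambda)$ are monomials in the $q_i^{\pm1}$. So (7) gives the last assertion of (e).

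Next, the lattice $\mathcal K=\{\kappa:\mu^\kappa=1\}$ has rank at least $m-s$. For $\kappa\in\mathcal K$, (7) says that a positive multiple of $\kappa$ is unipotent in the group of the dual system. Hence $\kappa$ is supported on the set $J$ of dual additive indices. This gives $m-s\le m-s^*$, and by symmetry $s=s^*$. Part (e) is proved.

It follows that $\mathcal K$ has finite index in $\mathbb Z^J$. The character group of $T$ is torsion-free, so $\mu_j=1$ for $j\in J$. The $m-s$ functions $\pi_{j,1}$, $j\in J$, lie in $B\cap\mathbb K[U]$. They are algebraically independent, because their sizes $e^{\sigma_j}$ are multiplicatively independent.

Their $U$-translates generate a finitely generated subalgebra $B'\subseteq B\cap\mathbb K[U]$ of dimension $m-s=\dim U$. The orbit map $U\to\operatorname{Spec}B'$ is dominant, so it is surjective by (F3). Its stabilizer is finite, and hence trivial. Thus $B'=\mathbb K[U]$. ∎

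**End of the proof of (b).** The morphism $G_c\to\operatorname{Spec}B$ is birational and $G^\circ$-equivariant, so it identifies $G_c$ with an open orbit. By (F4), $W$ is generated by elements $w\ne1$ that fix some prime divisor $E$ of $\operatorname{Spec}B$ pointwise.

If $E$ meets $G_c$, then $\hat w$ fixes a subgroup of dimension $m-1$. By Lemma 7, $\hat w-1$ has rank exactly one on $\mathbb Q^m$. Since $\hat w$ has finite order, it is a reflection.

Suppose instead that $E$ misses $G_c$. Then $E$ is stable under $G^\circ$. Its ideal meets $\mathbb K[U]\subseteq B$ in a proper translation-invariant ideal, which must be zero. So $\mathbb K[U]$ embeds in $\mathbb K(E)$. By (F2), $w$ preserves $\mathbb K[U]$, so it acts trivially on it.

Now let $\mu$ be a character of $T$ with $\operatorname{ord}_E\mu=0$. The functions $\mu$ and $\mu\circ w$ have the same nonzero restriction to $E$. They are eigenvectors of $T$ with characters $\mu$ and $\mu\circ\hat w$, so $\mu\circ\hat w=\mu$. For an arbitrary character $\mu$, the quotient $(\mu\circ\hat w)/\mu$ has order zero along $E$. Hence $\hat w$ is unipotent on the character lattice. Having finite order, it is trivial there.

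Thus $\hat w=1$, and $w=1$ by Lemma 7(1). This is a contradiction, so $W$ is generated by reflections. ∎

## 7. The product formula

Call a prime divisor $Z$ of $G$ *flat* if its stabilizer in $\mathbb Z^m$ has rank at least $m-1$.

**Every pole of every $P_{i,v}$ is flat.** Let $Z$ be a pole. By Lemma 5(3), there are $v_1\ne v_2$ with $\pi(g+v_1)=\pi(g+v_2)$ on $Z$. By Lemma 7 there is a map $w$ with $w(g+v_1)=g+v_2$ on $Z$.

This $w$ is not an identity map, so $\hat w\neq1$. The divisor $Z$ lies in a coset of $\ker(\hat w-1)$. That kernel therefore has dimension $m-1$, and $Z$ is a coset of its identity component. By Lemma 7(2), this component contains a subgroup of $\mathbb Z^m$ of rank $m-1$. So $Z$ is flat.

**Every zero of $P_{i,\pm e_i}$ is flat.** Write $b_i=P_{i,e_i}$. Compare the $(a,a+e_i+e_j)$ entries of $A_iA_j=A_jA_i$. By (L2), each side has a single term. By density,
$$b_i(g)\,b_j(g+e_i)=b_j(g)\,b_i(g+e_j).$$

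Suppose $Z$ is not flat, so that $\Gamma=\mathbb Z^m/\operatorname{Stab}(Z)$ has rank at least two. The functions $o_i(v)=\operatorname{ord}_{Z+v}b_i$ on $\Gamma$ have finite support. They are nonnegative, because poles are flat. They satisfy
$$o_i(v)+o_j(v+e_i)=o_j(v)+o_i(v+e_j).$$

Sum this identity over a coset of the cyclic subgroup $\langle e_i\rangle\subseteq\Gamma$. The terms $o_j$ cancel. Since $j$ is arbitrary, the sum of $o_i$ is the same over every coset. There are infinitely many cosets, so this sum is zero. Hence $o_i=0$, and $Z$ is not a zero of $b_i$.

By (L1) and (L2), $p_i(a,b)\ne0$ also implies $b-a\ge-e_i$. So the same argument applies to $P_{i,-e_i}$.

**The equation of a flat divisor.** Pull a flat divisor back to $H$ along (5). Each component is stable under $z(\Lambda')$ for some $\Lambda'\subseteq n\mathbb Z^m$ of rank $m-1$. By Lemma 6 it is a coset of a connected subgroup of codimension one. Let $\lambda\in\mathbb Z^m$ be a nonzero vector orthogonal to $\Lambda'$. By (F2) there are two cases.

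- The component has an affine-linear equation in the additive variables. Its linear part vanishes on $\Lambda'$, so the equation can be written $\gamma+\lambda\cdot z=0$.
- The component has an equation $1-\gamma z^\mu=0$, with $z(v)^\mu=1$ for $v\in\Lambda'$. Replace $n$ by a multiple such that $n\mathbb Z^m\cap\lambda^\perp\subseteq\Lambda'$. Then on each residue class, $z(a)^\mu$ is a constant times $Q^{\lambda\cdot a}$, for some $Q\in\mathbb K^\times$.

Only finitely many divisors occur, and subdividing the residue classes does not affect (a)–(c). A rational function on $H$ is determined by its divisor up to a constant times a monomial in the multiplicative variables. This proves **(d)**.

All of (a)–(e) now hold over $\mathbb K$, with finitely many coefficients and finitely many ordinary integers. By Section 2, Theorem 1 follows. ∎

## 8. Bounded valency

**An infinite family.** Take the king's graph on $(\mathbb Z/N)^2$, with $N\ge3$ odd. Give the axis-parallel edges colour 1 and the diagonal edges colour 2. Order $\mathbb N^2$ by total degree and then by the second coordinate.

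Two vertices whose coordinate differences have least absolute values $x\ge y$ are at $2$-distance $(x-y,y)$. These distance classes are the orbits on pairs of the group generated by the translations and the symmetries of the square. So for every such $N$ the graph is $2$-distance-regular, with colour valencies $(4,4)$. All its valencies $k_a$ are at most $8$.

**Proof of Theorem 2.** Write $d$ for the $m$-distance. It satisfies the triangle inequality. Also, if $d(x,y)=a+c$ with $a,c\in\mathbb N^m$, there is a vertex $x'$ with $d(x,x')=c$ and $d(x',y)=a$ [6, Lemmas 3.7 and 3.8]. In particular $k_{a+c}\le k_ak_c$.

For such $x,x',y$ and a neighbour $y'$ of $y$ of colour $i$, the triangle inequality gives two implications:

- if $d(x,y')=a+c+e_i$, then $d(x',y')=a+e_i$;
- if $d(x',y')=a-e_i$, then $d(x,y')=a+c-e_i$.

Hence the ratio
$$\frac{k_{a+e_i}}{k_a}=\frac{p_i(a,a+e_i)}{p_i(a+e_i,a)}\tag{8}$$
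is non-increasing in each coordinate of $a$.

Suppose the theorem fails, and take an ultraproduct of examples whose largest valency tends to infinity. Put $D_0=\mathbf D\cap\mathbb N^m$. This set is connected under adjacency. It is also closed under adjacency, since the order refines total degree. By submultiplicativity and the monotonicity of (8), there is a colour $i$ such that $\mathbb Ne_i\subseteq D_0$ and $k_{Ne_i}$ is strictly increasing in $N$.

The dual order also refines total degree. So every adjacency matrix, acting on functions on the domain, preserves the polynomials in $u$ of degree at most any given bound.

Choose a linear form $f$ in $u$ with $f(c)\ne f(0)$ for the finitely many nonzero labels $c$ occurring at graph distance at most two. For $d(x,y)=a$, put
$$\Phi(a)=\prod_{y'}\big(f(d(x,y'))-f(a)\big),$$
where $y'\neq y$ runs over the vertices within graph distance two of $y$. The power sums $\sum_{y'}f(d(x,y'))^l$ are polynomials in $u(a)$. By Newton's identities, so is $\Phi(a)$. Moreover $\Phi(0)\ne0$.

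Suppose $\Phi(a)\ne0$. Then $y$ is the only vertex within graph distance two of $y$ that is at $m$-distance $a$ from $x$. So $p_j(a,b)\ne0$ implies $p_j(b,a)=1$, and then $k_b=k_ap_j(a,b)\ge k_a$. Thus $a$ is a local minimum of the valency.

Let $Z_l$ be the set of $a\in D_0$ such that $\Phi$ vanishes at all labels within $l$ adjacency steps of $a$. We claim that each $Z_l$ is the zero set in $D_0$ of an ideal of $R$. This is clear for $l=0$. If an ideal $I$ defines $Z_l$, then $Z_{l+1}$ is defined by $I$ together with the polynomials $A_j(h(u))$, for $h\in I$ and $1\le j\le m$. Indeed, polynomials separate the finitely many labels adjacent to any $a$.

Since $R$ is Noetherian, $Z_l=Z_{l+1}$ for some $l$. This set is closed under adjacency and does not contain $0$, so it is empty.

Hence there is a local minimum within $l$ steps of every $Ne_i$. Adjacent labels have valencies within a factor $k$ of each other, so these local minima have valencies tending to infinity. By Dickson's lemma, two of them, $a$ and $a'$, have the same support and satisfy $a'-a\in\mathbb N^m$ and $k_{a'}>k_a$.

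But $k_a\le k_{a-e_j}$ for every $j$ in the support of $a$. The monotonicity of (8) then gives $k_{a'}\le k_a$, a contradiction. ∎
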